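# A sharp spectral Bakry–Émery criterion for Gaussian isoperimetry and logarithmic Sobolev inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Steiner proved a logarithmic Sobolev inequality under the condition $\rho-\gamma Lu/u\ge K>0$ with $\gamma=1/2$. Here $\rho$ is the pointwise Bakry–Émery curvature and $u$ is a positive weight bounded above and below. We prove it for all $\gamma\le1$ and show that it fails for every $\gamma>1$. This follows from a weighted Gaussian isoperimetric inequality, which holds under a still weaker tensorial condition and needs no bound on the weight. In dimension one the criterion is necessary and sufficient. We also obtain the extension to matrix weights that Steiner asked for, and we determine the logarithmic Sobolev constants of his examples up to a factor $1+O(1/d)$.

## 1. Known results

Let $\mu=e^{-V}dx$ be a probability measure on $\mathbb R^d$ with $V\in C^2$. Let $L=\Delta-\nabla V\cdot\nabla$, and let $\rho(x)$ be the least eigenvalue of $\nabla^2V(x)$. We write $c_{LSI}(\mu)$ for the best constant in the logarithmic Sobolev inequality (LSI)
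$$\operatorname{Ent}_\mu(f^2)\le c\int|\nabla f|^2d\mu,\qquad f\in C_c^\infty .$$

Let $\Phi$ be the standard normal distribution function and $\mathcal I=\Phi'\circ\Phi^{-1}$. Then $\mathcal I(0)=\mathcal I(1)=0$ and $\mathcal I\mathcal I''=-1$. For a set $E$ of locally finite perimeter, let $\nu$ be the outer unit normal on the reduced boundary $\partial^*E$, and let $\sigma=e^{-V}\mathcal H^{d-1}|_{\partial^*E}$. We say that $\mu$ satisfies the Gaussian isoperimetric inequality $\mathrm{GI}(K)$ if
$$\sigma(\partial^*E)\ge\sqrt K\,\mathcal I(\mu(E))\quad\text{for all such }E.$$
This implies $c_{LSI}(\mu)\le2/K$. If $\rho\ge K>0$, then $c_{LSI}(\mu)\le 2/K$ by Bakry–Émery [BE], and $\mathrm{GI}(K)$ holds by Bakry–Ledoux [BL].

Steiner's main theorem [St, Theorem 3.7] allows $\rho$ to be negative. He assumes that $\rho$ is bounded below, that $a>0$ is smooth with $a$, $a^{-1}$ and $\nabla a$ bounded, and that $\kappa_a:=\inf\{2\rho-aL(a^{-1})\}>0$. His conclusion is
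$$c_{LSI}(\mu)\le \frac{4\|a\|_\infty\|a^{-1}\|_\infty}{\kappa_a}.\tag{1}$$

To compare this with other work, consider the following condition on a smooth $u>0$, for $\gamma>0$:
$$\rho-\gamma\,\frac{Lu}{u}\ge K>0,\qquad \Lambda_u:=\frac{\sup u}{\inf u}<\infty. \tag{$S_\gamma$}$$
With $\phi=\gamma\log u$, the first inequality reads
$$\rho-L\phi-\gamma^{-1}|\nabla\phi|^2\ge K.\tag{2}$$
So the existence of such a weight is a weaker requirement when $\gamma$ is larger.

- **For $\gamma=1/2$ the LSI is known.** Taking $u=1/a$, the bound (1) says $c_{LSI}\le2\Lambda_u/K$. Wang [Wa] had obtained $2\Lambda_u^3/K$ on manifolds. Monmarché [Mon] recently derived $W_2$ contraction and an LSI from the corresponding eigenvalue condition together with contractivity at infinity.
- **For $\gamma=1$ the Poincaré inequality is known** [BJ, ABJ, Hu]; see also [CFG]. Steiner obtains the entropy inequality at $\gamma=1$ only for monotone test functions, under additional sign conditions [St, Theorem 3.16].
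- **Geometric comparison.** For closed manifolds with constant $V$, Antonelli and Xu [AX] derive from $(S_\gamma)$, $\gamma\le\frac{d-1}{d-2}$, a differential inequality for a weighted isoperimetric profile, as well as volume and diameter bounds. Chu–Hao [CH] (for bounded $V$) and Wu [Wu] extend these dimension-dependent bounds to weighted manifolds.
- **Matrix weights** are available for the Poincaré inequality [ABJ, Hu]. Extending (1) to them is left open in [St, Remark 3.8].
- **Examples.** For $V=|x|^4/4-\beta|x|^2/2$ with $0\le\beta<1/2$, Steiner proves $c_{LSI}=O_\beta(1)$. For $\beta=0$ he expects the order $d^{-1/2}$. Bounds up to universal factors are known for radial measures [CGW, Bi] and, by the recent preprint [OA], for subgaussian log-concave measures. These do not identify the leading constant.

## 2. New results

**Theorem 1.** *Let $w=e^\phi$ be any smooth positive function such that*
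$$R_\phi:=\nabla^2V-(L\phi)\,\mathrm{Id}-\nabla\phi\otimes\nabla\phi\ \ge\ w^{-2}\,\mathrm{Id}.\tag{3}$$
*Then, for every set $E$ of locally finite perimeter and every $f\in C_c^\infty$,*
$$\int_{\partial^*E}w\,d\sigma\ge\mathcal I(\mu(E)),\qquad \operatorname{Ent}_\mu(f^2)\le2\int w^2|\nabla f|^2d\mu.\tag{4}$$
*The same holds on any complete connected Riemannian manifold without boundary, of dimension $d\ge2$, with $V$ smooth and $\nabla^2V$ replaced by $\mathrm{Ric}_V=\mathrm{Ric}+\nabla^2V$.*

No bound on $w$, $1/w$, $\nabla w$ or $\nabla^2V$ is assumed. By (2), Steiner's condition subtracts $2|\nabla\phi|^2\,\mathrm{Id}$. Condition (3) subtracts only the rank-one tensor $\nabla\phi\otimes\nabla\phi$.

**Corollary 2.**

(a) *If $(S_\gamma)$ holds with $\gamma\le1$, then $\mu$ satisfies $\mathrm{GI}(K\Lambda_u^{-2\gamma})$, and $c_{LSI}(\mu)\le2\Lambda_u^{2\gamma}/K$.*

(b) *Let $a>0$ be smooth with $a$ and $a^{-1}$ bounded. Then (1) holds with $\kappa_a$ replaced by*
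$$\kappa_a^*=\inf_{x,\ |p|=1}\Big\{2\nabla^2V(p,p)-aL(a^{-1})+|\nabla\log a|^2-\tfrac12(p\cdot\nabla\log a)^2\Big\}\ \ge\ \kappa_a,$$
*whenever $\kappa_a^*>0$. The corresponding Gaussian isoperimetric inequality also holds.*

*Proof.* For (a), take $w=K^{-1/2}(u/\inf u)^\gamma$. By (2), $R_\phi\ge K\ge w^{-2}$.

For (b), take $w^2=2\|a\|_\infty/(\kappa_a^*a)$. Then $aL(a^{-1})=2L\phi+|\nabla\log a|^2$, so the expression in braces equals $2R_\phi(p,p)$. Hence $R_\phi\ge\kappa_a^*/2\ge w^{-2}$.

In both cases, bound $w$ by its supremum in (4). ∎

The next theorem shows that the range $\gamma\le1$ is optimal and that the improvement over (1) is strict.

**Theorem 3.**

(i) *For every $\gamma>1$ and $d\ge1$, there is a smooth $V$ with bounded Hessian such that $(S_\gamma)$ holds with $K=1$, but $\mu$ satisfies no LSI. Moreover, $\Lambda_u$ can be taken arbitrarily close to $1$.*

(ii) *Let $d=1$ and let $V$ be smooth. Then $\mathrm{GI}(K)$ holds if and only if (3) has a solution with $w^2\le1/K$. If $V''$ is bounded below, then $\mu$ satisfies an LSI if and only if (3) has a bounded solution $w$.*

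(iii) *Let $d=1$ and $V=x^4/4-\beta x^2/2+\mathrm{const}$ with $\beta\ge2$. Then $\kappa_a<0$ for every smooth $a>0$, whereas (3) has a bounded solution.*

For matrix weights, $L$ acts entrywise and $\|\cdot\|_\infty$ denotes the supremum of the operator norm.

**Theorem 4.** *Let $W$ be a smooth field of symmetric positive definite matrices on $\mathbb R^d$, with $W$, $W^{-1}$ and $DW$ bounded. Suppose that, for some $\kappa>0$,*
$$W\,\nabla^2V+\nabla^2V\,W-LW\ge\kappa W.$$
*Then $\mu$ satisfies $\mathrm{GI}\big(\kappa/(2\|W\|_\infty\|W^{-1}\|_\infty)\big)$, and*
$$c_{LSI}(\mu)\le\frac{4\|W\|_\infty\|W^{-1}\|_\infty}{\kappa}.$$

The choice $W=a^{-1}\mathrm{Id}$ gives (1). The choice $W=\operatorname{diag}(a_1^{-1},\dots,a_d^{-1})$ gives the non-homothetic extension asked for in [St].

**Theorem 5.**

(a) *Let $\mu\propto\exp(-|x|^4/4+\beta|x|^2/2)$, with $d\ge4$ and $0\le\beta\le\sqrt{3(d-3)}$. Then*
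$$\frac{\beta+\sqrt{\beta^2+4(d-3)}}{d}\le c_{LSI}(\mu)\le\frac{\beta+\sqrt{\beta^2+4(d-3)}}{d-3}.$$

(b) *Let $\mu\propto\exp(-|x|^\alpha/\alpha)$, with $\alpha>2$ and $n:=d-(1+\alpha/2)^2>0$. Then*
$$\frac{2n^{2/\alpha}}{d}\le c_{LSI}(\mu)\le\frac{2n^{2/\alpha}}{n}.$$

*In both cases $\mathrm{GI}(K)$ holds, with $2/K$ equal to the upper bound.*

In particular, $c_{LSI}(\mu)\sim2/\sqrt d$ for the potential $|x|^4/4$.

**Method.** We take the second variation at a set that violates the isoperimetric inequality as much as possible. Isoperimetric comparison by second variation goes back to Bavard–Pansu [BP] and Bayle [Ba]. Weighting perimeter and volume differently, and varying with speed $1/w$, are ideas from [AX]. Translations are used as test fields for Gaussian isoperimetry in [BBJ]. In $\mathbb R^d$ we use only flows of ambient vector fields, so no regularity theory is needed.

## 3. The variational argument

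Fix a smooth field $W$ of symmetric positive definite matrices, not necessarily bounded. Put
$$F(x,p)=\sqrt{p\cdot W(x)p},\qquad P(E)=\int_{\partial^*E}F(x,\nu)\,d\sigma,$$
with $P(E)=\infty$ if $E$ does not have locally finite perimeter. We seek conditions under which
$$P(E)\ge\mathcal I(\mu(E))\quad\text{for all }E.\tag{5}$$
We use standard facts on sets of finite perimeter from [Ma]. Lemmas 6 and 7 hold on connected manifolds with the same proofs. Lemma 6 is the classical rearrangement argument; compare [Eh].

**Lemma 6.** *If (5) holds, then $\operatorname{Ent}_\mu(f^2)\le2\int F(x,\nabla f)^2d\mu$ for all $f\in C_c^\infty$.*

*Proof.* Let $g$ be a nonincreasing function on $\mathbb R$ whose law under $d\Phi$ is the law of $f$ under $\mu$. For $s<s'$, put
$$A=\{g(s')<f<g(s)\},\qquad m=\min_{[s,s']}\Phi'.$$
Then $\mu(A)\le\Phi(s')-\Phi(s)$. For $g(s')<t<g(s)$ we have $\Phi(s)\le\mu(f>t)\le\Phi(s')$, so $P(\{f>t\})\ge m$. The coarea formula gives
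$$m\,(g(s)-g(s'))\le\int_AF(x,\nabla f)\,d\mu.$$
The integrand is bounded, so $g$ is locally Lipschitz. By Cauchy–Schwarz,
$$\frac{m^2(g(s)-g(s'))^2}{\Phi(s')-\Phi(s)}\le\int_AF(x,\nabla f)^2d\mu.$$
Sum over the dyadic intervals $[s,s']$ of length $2^{-j}$; the corresponding sets $A$ are disjoint. As $j\to\infty$, Fatou's lemma gives $\int g'^2d\Phi\le\int F(x,\nabla f)^2d\mu$. Now apply Gross's inequality $\operatorname{Ent}_{d\Phi}(g^2)\le2\int g'^2d\Phi$. ∎

**Lemma 7.** *If (5) fails, then $E\mapsto P(E)-\mathcal I(\mu(E))$ has a minimizer $E$, and*
$$v:=\mu(E)\in(0,1),\qquad \tau:=P(E)/\mathcal I(v)\in(0,1).$$

*Proof.* Along a minimizing sequence $P$ is bounded, so the ordinary perimeters are locally bounded. By BV compactness, a subsequence of the indicator functions converges in $L^1_{loc}$. Since $\mu$ is finite, it also converges in $L^1(\mu)$. The functional
$$P(E)=\sup\Big\{\int_E\operatorname{div}(e^{-V}Z)\,dx:\ Z\in C_c^1,\ Z\cdot W^{-1}Z\le1\Big\}$$
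is lower semicontinuous, so the limit is a minimizer. The minimum is negative, which gives $0<v<1$ and $\tau<1$. Finally, $P(E)>0$ by connectedness. ∎

For a vector field $X$, put $b_X=\operatorname{div}X-\nabla V\cdot X$. On functions of $(x,p)$ with $p\ne0$, define
$$\widehat X=X\cdot\nabla_x-(DX^{T}p)\cdot\nabla_p,\qquad 
\mathcal D_XF=\widehat X^2F+b_X\widehat XF+(X\cdot p)\,\nabla b_X\cdot\nabla_pF.$$
For the constant fields $e_1,\dots,e_d$, this gives
$$\sum_k\mathcal D_{e_k}F=L_xF-(\nabla^2V\,p)\cdot\nabla_pF.\tag{6}$$
In integrals against $\sigma$, functions of $(x,p)$ are evaluated at $p=\nu(x)$.

**Lemma 8.** *The minimizer in Lemma 7 satisfies, for every $X\in C_c^\infty(\mathbb R^d;\mathbb R^d)$,*
$$-\int\mathcal D_XF\,d\sigma\le\tau\int\frac{(X\cdot\nu)^2}{F}\,d\sigma.\tag{7}$$

*Proof.* Let $\Psi_t$ be the flow of a field $Z\in C_c^1$, and set
$$x_t=\Psi_t(x),\qquad p_t=(D\Psi_t(x))^{-T}\nu,\qquad j_t=e^{V(x)-V(x_t)}\det D\Psi_t(x).$$
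The change of variables formula for reduced boundaries [Ma, Proposition 17.1] and the homogeneity of $F$ give
$$P(\Psi_tE)=\int F(x_t,p_t)\,j_t\,d\sigma,\qquad\mu(\Psi_tE)=\int_Ej_t\,d\mu.$$
We have $\dot p_t=-DZ(x_t)^Tp_t$ and $\partial_tj_t=b_Z(x_t)j_t$. Hence, for every $C^1$ function $G$,
$$\frac d{dt}\big[G(x_t,p_t)j_t\big]=(T_ZG)(x_t,p_t)\,j_t,\qquad T_Z:=\widehat Z+b_Z.$$
Nothing moves outside a compact set, so we may differentiate under the integrals.

Write $b=b_X$ and $Y=bX\in C^1_c$. Then $b_Y=X\cdot\nabla b+b^2$. Along the flow of $X$, the derivatives of perimeter and volume at $t=0$ satisfy
$$P''=\int T_X^2F\,d\sigma,\qquad v'=\int X\cdot\nu\,d\sigma,\qquad v''=\int_Eb_Y\,d\mu.$$
Thus $v''$ is also the first variation of volume along $Y$. Stationarity of $E$ along $Y$ gives
$$\int T_YF\,d\sigma=\mathcal I'(v)\,v''.$$
Minimality along $X$ therefore gives
$$0\le P''-\mathcal I'(v)v''-\mathcal I''(v)v'^2=\int(T_X^2-T_Y)F\,d\sigma+\frac{v'^2}{\mathcal I(v)}.$$
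Since $DY^Tp=b\,DX^Tp+(X\cdot p)\nabla b$, we have
$$T_X^2F=\widehat X^2F+2b\widehat XF+b_YF,\qquad T_YF=b\widehat XF-(X\cdot p)\nabla b\cdot\nabla_pF+b_YF.$$
So $(T_X^2-T_Y)F=\mathcal D_XF$. Finally, Cauchy–Schwarz gives $v'^2\le P(E)\int(X\cdot\nu)^2F^{-1}d\sigma$. ∎

**Lemma 9.** *Let $\eta(x)$ be smooth and put $N=\nabla\eta\cdot\nabla_p$. Then*
$$\mathcal D_{\eta X}F=\eta^2\mathcal D_XF+2\eta\big[(X\cdot\nabla\eta)\widehat XF-(X\cdot p)N\widehat XF\big]+(X\cdot p)^2N^2F.\tag{8}$$

*Proof.* Put $\lambda=X\cdot p$, $\zeta=X\cdot\nabla\eta$ and $b=b_X$. Direct differentiation gives
$$\widehat{\eta X}=\eta\widehat X-\lambda N,\quad b_{\eta X}=\eta b+\zeta,\quad\widehat X\lambda=0,\quad N\lambda=\zeta,\quad\widehat XN-N\widehat X=\nabla\zeta\cdot\nabla_p.$$
The three terms defining $\mathcal D_{\eta X}F$ are therefore
$$\eta^2\widehat X^2F+\eta\zeta\widehat XF-\eta\lambda(\widehat XN+N\widehat X)F+\lambda\zeta NF+\lambda^2N^2F,$$
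$$\eta^2b\widehat XF+\eta\zeta\widehat XF-\eta b\lambda NF-\lambda\zeta NF,$$
$$\eta^2\lambda\nabla b\cdot\nabla_pF+\eta b\lambda NF+\eta\lambda(\widehat XN-N\widehat X)F.$$
Their sum is (8). ∎

## 4. Proof of Theorem 1

Take $F=w(x)|p|$. By Lemma 6 it suffices to prove (5). Suppose that (5) fails, and let $E$, $v$, $\tau$ be as in Lemma 7. We first prove that
$$\int\frac{\chi^2R_\phi(\nu,\nu)-|\nabla\chi|^2}{w}\,d\sigma\le\tau\int\frac{\chi^2}{w^3}\,d\sigma\qquad\text{for all }\chi\in C_c^\infty.\tag{9}$$

### 4.1. Proof of (9) in $\mathbb R^d$

Write $\nabla_\top$ for the component of the gradient orthogonal to $\nu$. By (6) and (8), at $p=\nu$,
$$\sum_k\mathcal D_{\eta e_k}F=\eta^2\big(Lw-w\nabla^2V(\nu,\nu)\big)+2\eta\,\nabla_\top\eta\cdot\nabla_\top w+w|\nabla_\top\eta|^2.\tag{10}$$
The last two terms add up to $w^{-1}|\nabla_\top(\eta w)|^2-\eta^2w|\nabla_\top\phi|^2$. Also $Lw=w(L\phi+|\nabla\phi|^2)$. So for $\eta=\chi/w$, the right side of (10) equals
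$$w^{-1}\big(|\nabla_\top\chi|^2-\chi^2R_\phi(\nu,\nu)\big).\tag{11}$$
Summing (7) over the $d$ fields $\chi w^{-1}e_k$ gives (9).

### 4.2. Proof of (9) on a manifold

Here $P$ is the perimeter associated with the measure $\mu$ and the metric $w^{-2}g$. Thus $E$ is an isoperimetric region in a manifold with smooth positive density. We use the regularity theorem for such regions [Mor, §3, in particular §3.10]. It states that the support of the perimeter measure is the disjoint union of a smooth embedded hypersurface $\Sigma$ and a closed set $S$. The set $S$ is empty for $d\le7$ and has Hausdorff dimension at most $d-8$ otherwise.

Let $\mathrm{II}$ and $H$ be the second fundamental form and mean curvature of $\Sigma$ in the metric $g$. Put
$$H_V=H-\partial_\nu V,\qquad L_\Sigma=\Delta_\Sigma-\nabla_\top V\cdot\nabla_\top,\qquad G=wH_V+\partial_\nu w.$$
Move $\Sigma$ with normal speed $\eta\in C_c^\infty(\Sigma)$. The first variation of $P-\mathcal I\circ\mu$ is $\int(G-\mathcal I'(v))\eta\,d\sigma$, so $G=\mathcal I'(v)$ on $\Sigma$. The second variation is then
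$$\int\dot G\,\eta\,d\sigma+\frac1{\mathcal I(v)}\Big(\int\eta\,d\sigma\Big)^2\ge0.$$
We use the standard identities
$$\dot\nu=-\nabla_\top\eta,\qquad\dot H_V=-L_\Sigma\eta-\big(|\mathrm{II}|^2+\mathrm{Ric}_V(\nu,\nu)\big)\eta,$$
$$Lw=L_\Sigma w+H_V\partial_\nu w+\nabla^2w(\nu,\nu).$$
They give
$$\dot G=-wL_\Sigma\eta-\nabla_\top w\cdot\nabla_\top\eta-\eta L_\Sigma w+\eta\big(Lw-w|\mathrm{II}|^2-w\,\mathrm{Ric}_V(\nu,\nu)\big).$$
Integrate by parts and discard the term containing $|\mathrm{II}|^2$. This bounds $\int\dot G\eta\,d\sigma$ from above by the integral of the right side of (10), with $\mathrm{Ric}_V$ in place of $\nabla^2V$. Taking $\eta=\chi/w$ and using (11) and Cauchy–Schwarz, we obtain (9), with $\nabla_\top\chi$ in place of $\nabla\chi$, for $\chi\in C_c^\infty(\Sigma)$. By approximation it holds for Lipschitz $\chi$ with compact support in $\Sigma$.

It remains to cut off $S$ when $d\ge8$. Comparing $E$ with $E\setminus B_r(x)$ gives $\sigma(B_r(x))\le Cr^{d-1}$ for small $r$, locally uniformly in $x$. Let $\chi$ be smooth with compact support in the manifold, and let $0<\varepsilon<1$. Since $\mathcal H^{d-3}(S)=0$, we can cover $S\cap\operatorname{supp}\chi$ by finitely many balls $B_{r_i}(x_i)$ centred in that set, with $\sum r_i^{d-3}<\varepsilon$.

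Choose $r_i^{-1}$-Lipschitz functions $0\le\psi_i\le1$ that vanish on $B_{r_i}(x_i)$ and equal $1$ outside $B_{2r_i}(x_i)$. Then $\psi=\min_i\psi_i$ satisfies
$$\sigma(\psi\ne1)+\int|\nabla_\top\psi|^2d\sigma\le C\varepsilon.$$
Apply the inequality to $\chi\psi$ and let $\varepsilon\to0$. This proves (9).

### 4.3. Conclusion

Choose $\theta_j\in C_c^\infty$ with $0\le\theta_j\le1$, $\theta_j\to1$ pointwise and $\|\nabla\theta_j\|_\infty\to0$. On a manifold, completeness provides such functions. Put $A_j=\int\theta_j^4w^{-3}d\sigma<\infty$. By (3), by (9) with $\chi=\theta_j^2$, and by Cauchy–Schwarz,
$$(1-\tau)A_j\le4\|\nabla\theta_j\|_\infty^2\int\frac{\theta_j^2}{w}\,d\sigma\le4\|\nabla\theta_j\|_\infty^2\,A_j^{1/2}P(E)^{1/2}.$$
Hence $A_j\to0$. Fatou's lemma gives $\int w^{-3}d\sigma=0$, which contradicts $P(E)>0$. ∎

## 5. Proof of Theorem 3

**(i)** First let $d=1$. Put $\delta=1-1/\gamma>0$, fix $0<\varepsilon\le1$, and set
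$$\phi=\varepsilon\sin kx,\qquad U=\log\cosh x+\frac{\delta\varepsilon^2}{8}\cos2kx,\qquad V=U+\phi+\mathrm{const}.$$
Then
$$V''-L\phi-\gamma^{-1}\phi'^2=U''+\delta\phi'^2+U'\phi'.$$
The oscillating parts of the first two terms cancel:
$$U''+\delta\phi'^2=(\cosh x)^{-2}+\tfrac12\delta\varepsilon^2k^2.$$
Also $|U'\phi'|\le\varepsilon k+\frac14\delta\varepsilon^3k^2$. So the left side of (2) is at least $\frac14\delta\varepsilon^2k^2-\varepsilon k$, which exceeds $1$ for large $k$.

Thus $(S_\gamma)$ holds with $u=e^{\phi/\gamma}$ and $\Lambda_u=e^{2\varepsilon/\gamma}$, and $V''$ is bounded. But $V-|x|$ is bounded, so $\mu$ does not have Gaussian tails. By Herbst's argument [BGL, §5.4], it satisfies no LSI.

For $d>1$, take the product of this measure with a Gaussian of sufficiently small variance, and keep the weight $u(x_1)$.

**(ii)** In dimension one, (3) reads $V''w-Lw\ge1/w$. Let $m(x)=\mu((-\infty,x])$ and $w_*=e^V\mathcal I(m)$. Then $w_*'-V'w_*=\mathcal I'(m)$. Differentiating gives
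$$Lw_*-V''w_*=\mathcal I''(m)e^{-V}=-1/w_*.$$
So $w_*$ satisfies (3) with equality. If $\mathrm{GI}(K)$ holds, testing it on half-lines gives $w_*^2\le1/K$. The converse follows from Theorem 1.

The second assertion now follows from the theorem of Bakry and Ledoux [BL, §4] that, when the curvature is bounded below, an LSI implies $\mathrm{GI}(K)$ for some $K>0$.

**(iii)** Let $u=1/a$. For $g\in C_c^\infty$,
$$\int g^2\,\frac{Lu}u\,d\mu=\int\Big(g^2\frac{u'^2}{u^2}-2gg'\frac{u'}u\Big)d\mu\ge-\int g'^2d\mu.$$
Hence $\kappa_a\int g^2d\mu\le\int(g'^2+2V''g^2)\,d\mu$. Substituting $g=\psi e^{V/2}$ gives
$$\kappa_a\int\psi^2dx\le\int\Big(\psi'^2+\big(\tfrac14V'^2+\tfrac32V''\big)\psi^2\Big)dx.$$
By approximation we may take $\psi^2$ to be the density of $\mathcal N(0,1/\beta)$. Then
$$\int\psi'^2=\frac\beta4,\qquad\int V'^2\psi^2=\frac{15}{\beta^3}-\frac6\beta+\beta,\qquad\int V''\psi^2=\frac3\beta-\beta.$$
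Therefore, for $\beta\ge2$,
$$\kappa_a\le-\beta+\frac3\beta+\frac{15}{4\beta^3}\le-\frac1{32}.$$

On the other hand, $V''\ge-\beta$, and $V$ is a bounded perturbation of a uniformly convex function. So $\mu$ satisfies an LSI by the Holley–Stroock lemma, and (ii) provides a bounded solution of (3). ∎

## 6. Matrix weights

Theorems 4 and 5 both follow from the next criterion.

**Proposition 10.** *Suppose that $W$, $W^{-1}$ and $DW$ are bounded. Let $X_1,\dots,X_m$ be smooth bounded vector fields with bounded first derivatives that span $\mathbb R^d$ at every point. If*
$$-F\sum_k\mathcal D_{X_k}F\ge\sum_k(X_k\cdot p)^2\qquad\text{for all }x\text{ and all }|p|=1,\tag{12}$$
*then (5) holds.*

*Proof.* Suppose not, and take $E$ and $\tau$ from Lemma 7. The measure $\sigma$ is finite because $W^{-1}$ is bounded. Let $\theta_j$ be as in §4.3.

The hypotheses make $\widehat X_kF$, $\nabla_p\widehat X_kF$ and $\nabla_p^2F$ bounded on $\{|p|=1\}$. So (8) gives $\mathcal D_{\theta_jX_k}F=\theta_j^2\mathcal D_{X_k}F+o(1)$, uniformly on that set. Summing (7) over the fields $\theta_jX_k$ and using (12), we get
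$$(1-\tau)\int\theta_j^2\sum_k\frac{(X_k\cdot\nu)^2}{F}\,d\sigma\le o(1).$$
The sum under the integral is everywhere positive. Fatou's lemma gives $\sigma=0$, a contradiction. ∎

*Proof of Theorem 4.* The statement is unchanged when $W$ is multiplied by a positive constant. So we may assume $\|W^{-1}\|_\infty=\kappa/2$. Take $X_k=e_k$. We have $F\nabla_pF=Wp$ and $FL_xF=\frac12p\cdot(LW)p-|\nabla_xF|^2$. By (6),
$$-F\sum_k\mathcal D_{e_k}F=\tfrac12\,p\cdot\big(W\nabla^2V+\nabla^2V\,W-LW\big)p+|\nabla_xF|^2\ge\tfrac\kappa2\,p\cdot Wp\ge|p|^2.$$
Now apply Proposition 10 and Lemma 6, and use $F^2\le\|W\|_\infty|p|^2$. ∎

## 7. Radial measures

For Theorem 5 we keep the weight constant and add one radial field to the translations.

**Lemma 11.** *Let $V(x)=U(|x|)$ belong to $C^2(\mathbb R^d)$. Let $q\ge1$, $K>0$ and $0<n\le d-1-\max(2q,q^2)$. Let $h(r)=Cr^{2-2q}$ with $C>0$. Suppose that, for all $r>0$,*
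$$(1-h)\frac{U'}r+\frac{nh}{r^2}\ge K,\tag{13}$$
$$(1+h)(U''-K)+\frac{nh}{r^2}\ge0.\tag{14}$$
*Then $\mu$ satisfies $\mathrm{GI}(K)$.*

*Proof.* We apply Proposition 10 with $F=|p|/\sqrt K$ and the fields $e_1,\dots,e_d$ and $\eta(r)x$, where $r=|x|$ and $\eta>0$. For $|p|=1$, put
$$c=p\cdot x/r,\qquad s^2=1-c^2,\qquad \ell=-r\eta'/\eta.$$
By (6),
$$-\sum_k\mathcal D_{e_k}|p|=c^2U''+s^2U'/r.$$
For $X=x$ we have $\widehat X|p|=-|p|$ and $b_X=d-rU'$. Hence
$$-\mathcal D_x|p|=d-1-s^2rU'+c^2r^2U''.$$
By (8),
$$\mathcal D_{\eta x}|p|=\eta^2\big(\mathcal D_x|p|+2\ell s^2+\ell^2c^2s^2\big).$$

Condition (12) requires
$$-\sum_k\mathcal D_{e_k}|p|-\mathcal D_{\eta x}|p|-K(1+r^2\eta^2c^2)\ge0.$$
If $0\le\ell\le q$, the left side is at least
$$s^2\Big[(1-r^2\eta^2)\frac{U'}r+n\eta^2-K\Big]+c^2\Big[(1+r^2\eta^2)(U''-K)+n\eta^2\Big].\tag{15}$$

Take $\eta=\sqrt C\,r^{-q}$ for $r\ge\varepsilon$. There $r^2\eta^2=h$, so (15) is nonnegative by (13) and (14). Extend $\eta$ to $[0,\varepsilon]$ by choosing $\ell$ smooth, with values in $[0,q]$, equal to $0$ near $0$ and to $q$ near $\varepsilon$. On this interval $\eta^2\ge C\varepsilon^{-2q}$, while $U'/r$ and $U''$ are bounded. Both brackets in (15) are then at least $(n-O(\varepsilon^2))\eta^2-O(1)$, which is positive for small $\varepsilon$. At $x=0$, (12) follows by continuity.

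The field $\eta x$ is smooth. It is bounded with bounded derivative because $q\ge1$. ∎

*Proof of Theorem 5.* The upper bounds come from Lemmas 11 and 6. For the lower bounds, recall that an LSI with constant $c$ implies the Poincaré inequality with constant $c/2$. Testing it on the coordinate functions gives
$$c_{LSI}(\mu)\ge\frac{2m_2}d,\qquad m_2:=\int|x|^2d\mu.\tag{16}$$

**(a)** Take $q=1$ and $n=d-3$, and set
$$t_0=\tfrac12\big(\beta+\sqrt{\beta^2+4n}\big),\qquad K=t_0-\beta=\frac n{t_0},\qquad h=\frac{t_0}{t_0+K}.$$
Write $t=r^2$, so that $U'/r=t-\beta$ and $U''=3t-\beta$. The left side of (13) is
$$\frac{K\,(t+t_0^2/t-\beta)}{t_0+K}\ge\frac{K(2t_0-\beta)}{t_0+K}=K.$$
The left side of (14), multiplied by $t_0+K$, is
$$(2t_0+K)(3t-t_0)+\frac{Kt_0^2}t\ \ge\ t_0\Big(\sqrt{12K(2t_0+K)}-(2t_0+K)\Big).$$
This is nonnegative when $12K\ge2t_0+K$, that is, when $9K\ge2\beta$. If instead $9K<2\beta$, then
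$$n=K(K+\beta)<\tfrac{22}{81}\beta^2\le\tfrac{66}{81}n,$$
which is impossible. So $\mathrm{GI}(K)$ holds, and $c_{LSI}\le2t_0/n$.

For the lower bound, integrate by parts against the field $x/|x|^2$ and apply Jensen's inequality:
$$m_2-\beta=(d-2)\int|x|^{-2}d\mu\ge n/m_2.$$
Hence $m_2\ge t_0$, and (16) gives the claim.

**(b)** Take $q=\alpha/2$, so that $n=d-1-2q-q^2$. Put $\delta=\alpha-2$ and
$$K=n^{1-2/\alpha},\qquad r=n^{1/\alpha}e^{-y},\qquad h=\frac\delta\alpha\,e^{\delta y}.$$
Then $h$ is a positive multiple of $r^{2-2q}$, and
$$U'/r=Ke^{-\delta y},\qquad U''=(\alpha-1)Ke^{-\delta y},\qquad n/r^2=Ke^{2y}.$$
The left side of (13), divided by $K$, is
$$e^{-\delta y}+\frac\delta\alpha(e^{\alpha y}-1)\ge1-\delta y+\delta y=1.$$
For $y\le0$, (14) holds because $U''\ge K$. For $y>0$, its left side divided by $K$ is
$$(\alpha-1)e^{-\delta y}-1+\frac\delta\alpha\big[\alpha-1+e^{\delta y}(e^{2y}-1)\big].$$
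We have $(\alpha-1)e^{-\delta y}\ge1-\delta y$ and $e^{\delta y}(e^{2y}-1)\ge2y+2\delta y^2$. So this expression is at least
$$\frac\delta\alpha\big[\alpha-1+\delta(2y^2-y)\big]\ge\frac\delta\alpha\Big[\alpha-1-\frac\delta8\Big]>0.$$
Thus $\mathrm{GI}(K)$ holds.

For the lower bound, integrate by parts against $x/|x|^\alpha$, which is allowed since $d>\alpha$. With Jensen's inequality this gives
$$1=(d-\alpha)\int|x|^{-\alpha}d\mu\ge n\,m_2^{-\alpha/2}.$$
Hence $m_2\ge n^{2/\alpha}$, and (16) completes the proof. ∎
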